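\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{corol}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Long banded Latin rectangles are never evenly divided by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k\times m$ Latin rectangle on the symbols $\Z_m$ is banded if column $j$ contains the symbols $j+1,\dots,j+k$. Let $D(k,m)$ be the number of row-even banded rectangles minus the number of row-odd ones. The Alon--Tarsi conjecture and Zappa's extension of it concern the cases $m=k$ and $m=k+1$. We express $D(k,m)$ as the trace of the $m$th power of an integer matrix, and study its eigenvalues both $2$-adically and in absolute value. It follows that $D(k,m)\ne0$ for every height $k$ and every width $m>\binom k2$. It also follows that square-root cancellation is the true order of $D(k,m)$ for a positive proportion of widths. The Alon--Tarsi conjecture itself remains open.
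\end{abstract}

\subjclass[2020]{05B15}
\keywords{Latin rectangle; parity; Alon--Tarsi conjecture; transfer matrix; Rota's basis conjecture}

\maketitle

\section{Introduction}\label{s:intro}

The signs of the rows and columns of a Latin square divide the squares of a given order into parity classes. These classes are expected to have very nearly the same size, and yet, for even orders, not exactly the same size. The first expectation has been confirmed. Alpoge \cite{Alp17} bounded the difference between the numbers of even and odd squares by roughly the square root of their total, and Cavenagh and Wanless \cite{CW16} proved asymptotic equality for reduced squares of all orders. Kwan, Petrova and Sawhney \cite{KPS25} have since found the limiting joint distribution of the individual signs.

The second expectation is the conjecture of Alon and Tarsi \cite{AT92}, which has consequences for Rota's basis conjecture \cite{HR94,Onn97} and in representation theory \cite{KL15}. Drisko \cite{Dri97} and Glynn \cite{Gly10} proved it for the orders $p+1$ and $p-1$, where $p$ is an odd prime. According to \cite{Rp26}, Juenemann has established it for all even orders up to $118$. The arguments for the two infinite families need a prime next to the order, and they give no indication of whether Alpoge's bound is anywhere near the truth. In this note we place the conjecture in a two-parameter family. For the long members of that family we prove non-vanishing with no arithmetic condition, and we show that square-root cancellation cannot be improved.

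Let $1\le k\le m$. A $k\times m$ \emph{Latin rectangle} is an array, with columns and symbols indexed by $\Z_m$, in which each row is a permutation of $\Z_m$ and no column repeats a symbol. It is \emph{row-even} or \emph{row-odd} according as the product of the signs of its rows is $1$ or $-1$. We call it \emph{banded} if, for each $j$, the symbols in column $j$ are $j+1,\dots,j+k$ in some order. Let $B(k,m)$ be the number of banded rectangles. Let $D(k,m)$ be the number that are row-even minus the number that are row-odd.

Every Latin square is banded. Also, a banded $(n-1)\times n$ rectangle is just a Latin square with its first row, in natural order, removed. Write $L_n^{\rm e},L_n^{\rm o}$ for the numbers of even and odd Latin squares of order $n$, and $U_n^{\rm e},U_n^{\rm o}$ for the corresponding numbers of normalised unipotent squares. The identities of Stones and Wanless \cite{SW12}, as summarised in \cite{CW16}, give
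\begin{align*}
D(n,n)&=\pm(L_n^{\rm e}-L_n^{\rm o})=\pm n!\,(n-1)!\,(U_n^{\rm e}-U_n^{\rm o})&&\text{for even }n,\\
D(n-1,n)&=\pm(n-1)!\,(U_n^{\rm e}-U_n^{\rm o})&&\text{for all }n\ge2.
\end{align*}
Thus the Alon--Tarsi conjecture says that $D(k,k)\ne0$ for even $k$, and Zappa's extension \cite{Zap97} says that $D(k,k+1)\ne0$ for all $k$.

Throughout, we put $[k]=\{1,\dots,k\}$ and
\[
t=\binom{k+1}2,\qquad N=\prod_{d=1}^k\binom kd .
\]
Our main result describes all widths at once.

\begin{thrm}\label{t:main}
For each $k\ge1$ there are algebraic integers $\lambda_1,\dots,\lambda_N$ such that
\begin{equation}\label{e:main}
D(k,m)=(-1)^{t(m+1)}\sum_{i=1}^N\lambda_i^m\qquad\text{for all }m\ge k.
\end{equation}
They have the following properties.
\begin{enumerate}
\item[(i)] Exactly $2^{\binom k2}$ of them equal $1$, and each of the others is twice an algebraic integer.
\item[(ii)] Each satisfies $|\lambda_i|\le k^{k/2}$, while $|\lambda_1\cdots\lambda_N|^{1/N}\ge(k/41)^{k/2}$.
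\end{enumerate}
\end{thrm}

The first property gives an analogue of the Alon--Tarsi conjecture for every height, whether even or odd.

\begin{corol}\label{cy:nonzero}
For all $m\ge k\ge1$,
\[
D(k,m)\equiv(-1)^{t(m+1)}\,2^{\binom k2}\pmod{2^m}.
\]
In particular, if also $m>\binom k2$, then the numbers of row-even and row-odd banded $k\times m$ Latin rectangles differ, by an odd multiple of $2^{\binom k2}$.
\end{corol}

The second property determines how large the difference gets.

\begin{corol}\label{cy:size}
For all $m\ge k$ we have $|D(k,m)|\le k^{km/2}$. For each $k$ there is a set of widths $m$, of positive lower density, on which
\[
|D(k,m)|\ge\tfrac12(k/41)^{km/2}.
\]
For these widths, $|D(k,m)|=B(k,m)^{1/2+O(1/\log k)}$ as $k\to\infty$.
\end{corol}

These results fall short of the conjectures that motivate them. They settle no new order of the Alon--Tarsi conjecture, because the width has to be quadratic in the height. Some restriction on the width is unavoidable, since $D(k,k)=0$ for odd $k\ge3$. On the other hand, we know of no earlier lower bound of square-root order for such differences, valid for all heights. Corollary~\ref{cy:nonzero} also yields a cyclic form of Rota's basis conjecture in every dimension (Corollary~\ref{cy:rota}).

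\section{The difference is a trace}\label{s:trace}

Let $G$ be the digraph on $\Z_m$ with an arc of \emph{length} $d$ from $j$ to $j+d$, for each $j\in\Z_m$ and $d\in[k]$. Give each arc $a$ an indeterminate $x_a$. Let $X$ be the $m\times m$ matrix with $x_a$ in the cell indexed by the tail and head of $a$, and zeros elsewhere. The rows of a banded rectangle are $k$ permutations which together use each arc once. Hence
\begin{equation}\label{e:coeff}
D(k,m)\text{ is the coefficient of }\textstyle\prod_a x_a\text{ in }(\det X)^k .
\end{equation}

A \emph{transition system} specifies, at each vertex, a bijection from the incoming arcs to the outgoing arcs. It partitions the arcs into closed trails. Let $J(z)$ be the sum, over all transition systems, of $z$ raised to the number of trails. This is the circuit partition polynomial of $G$, a form of the Martin polynomial \cite{Bol02,EM98}. The next lemma is an instance of the well-known extension of MacMahon's master theorem to arbitrary exponents (see \cite{VJ88}).

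\begin{lemma}\label{l:martin}
$D(k,m)=(-1)^{km}J(-k)$.
\end{lemma}

\begin{proof}
Work modulo the squares of all the $x_a$. For a closed trail $C$, let $x^C$ be the product of the indeterminates on its arcs. A closed trail with $\ell$ arcs is counted $\ell$ times in $\tr X^\ell$, so
\[
\det(I-X)^{-z}=\exp\Big(z\sum_{\ell\ge1}\frac{\tr X^\ell}{\ell}\Big)=\prod_C(1+zx^C).
\]
The coefficient of $\prod_ax_a$ on the right is $J(z)$. Put $z=-k$. The part of $\det(I-X)^k$ of degree $km$ is $(-1)^{km}(\det X)^k$, and the result follows from \eqref{e:coeff}.
\end{proof}

We pause to note that this lemma deals with all widths when the height is $p-1$, and with most widths when it is $p$. Part (a) below is contained in Glynn's work \cite{Gly10}; taking $m=p-1$ and $m=p$ gives the theorems of \cite{Gly10} and \cite{Dri98}. Taking $m=p+1$ in part (b) gives the theorem of \cite{Dri97}.

\begin{corol}\label{cy:prime}
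Let $p$ be an odd prime.
\begin{enumerate}
\item[(a)] If $m\ge p-1$, then $D(p-1,m)\equiv(-1)^m\pmod p$.
\item[(b)] If $m>p$ and $p\nmid m$, then $mD(p,m)\equiv-p\pmod{p^2}$.
\end{enumerate}
\end{corol}

\begin{proof}
If $k=p-1$, then $J(-k)\equiv J(1)=k!^m\equiv(-1)^m\pmod p$.

If $k=p$, then $J(-p)\equiv-pJ'(0)\pmod{p^2}$, and $J'(0)$ counts the Eulerian circuits of $G$. By the BEST theorem \cite{AEB51}, $J'(0)=(p-1)!^m\,w$, where $w$ is the number of spanning arborescences with a given root. Therefore $D(p,m)\equiv-pw\pmod{p^2}$. Let $\zeta$ range over the $m$th roots of unity other than $1$. The matrix-tree theorem gives
\[
mw=\prod_\zeta(p-\zeta-\dots-\zeta^p)\equiv\prod_\zeta(-\zeta)\,\frac{1-\zeta^p}{1-\zeta}=1\pmod p .\qedhere
\]
\end{proof}

To handle general $k$, we visit the vertices of $G$ in cyclic order and keep track of the arcs that pass over us. Let
\[
\Omega=\{(a,b):a\ge1,\ b\ge0,\ a+b\le k\},
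\]
a set of $t$ \emph{positions}. Just before we visit vertex $v$, the position $(a,b)$ stands for the arc from $v-a$ to $v+b$. Define $\rho\in\Sym(\Omega)$ by
\[
\rho(a,b)=(a+1,b-1)\quad\text{for }b\ge1,\qquad \rho(a,0)=(1,a-1).
\]
It has one cycle of each length $1,\dots,k$, so $\sgn\rho=(-1)^{\binom k2}$. Let $H\le\Sym(\Omega)$ be the symmetric group on the $k$ positions $(a,0)$, and put
\[
\alpha=\sum_{h\in H}\sgn(h)\,h .
\]

Let $W=\C^k$, with basis $e_1,\dots,e_k$. Let $Y$ be the tensor product of copies of $W$ indexed by $\Omega$, on which $\Sym(\Omega)$ acts by permuting the factors. Our transfer matrix is the operator $T=\rho\alpha$ on $Y$. It does not depend on $m$, and it commutes with the diagonal action of $\GL(W)$.

\begin{lemma}\label{l:trace}
$D(k,m)=(-1)^{t(m+1)}\tr T^m$ for all $m\ge k$.
\end{lemma}

\begin{proof}
Transition systems correspond to sequences $h_1,\dots,h_m$ in $H$. Here $h_v(a,0)=(a',0)$ means that the arc of length $a$ entering $v$ is followed by the arc of length $a'$ leaving $v$. The permutation $\rho h_v$ then carries the position of each trail just before $v$ to its position just before $v+1$. Every closed trail goes around $\Z_m$ at least once. So the trails correspond to the cycles of $g=\rho h_m\cdots\rho h_1$.

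Write $\cyc(g)$ for the number of these cycles. The trace of $g$ on $Y$ is $k^{\cyc(g)}$, and
\[
(-1)^{\cyc(g)}=(-1)^t\sgn(g)=(-1)^{t+m\binom k2}\prod_v\sgn(h_v).
\]
Summing over all transition systems gives $J(-k)=(-1)^{t+m\binom k2}\tr T^m$. Now use Lemma~\ref{l:martin} and $k+\binom k2=t$.
\end{proof}

Most of $Y$ contributes nothing to this trace. Call $\{(a,0),\dots,(a,k-a)\}$ the $a$th \emph{group} of positions. Let $Y_i$ consist of the tensors that are antisymmetric within each of the first $i$ groups, and put $U=Y_k$.

The operator $\alpha$ makes a tensor antisymmetric in the positions that $\rho$ sends to the first group. It preserves any antisymmetry among the positions $(a,b)$ with $a$ fixed and $b\ge1$, and $\rho$ sends these positions to group $a+1$. Hence $TY_i\subseteq Y_{i+1}$ for $0\le i<k$. It follows that $TU\subseteq U$ and that $T$ is nilpotent on $Y/U$.

We identify $\Lambda^d=\Lambda^dW$ with the antisymmetric tensors, by letting $w_1\wedge\dots\wedge w_d$ be the signed sum of all rearrangements of $w_1\otimes\dots\otimes w_d$. Then
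\[
U=\Lambda^k\otimes\Lambda^{k-1}\otimes\dots\otimes\Lambda^1,\qquad \dim U=N .
\]
Let $\iota_x:\Lambda^d\to\Lambda^{d-1}$ be contraction with the $x$th coordinate, so that $w=\sum_xe_x\otimes\iota_xw$ for $w\in\Lambda^d$. For $w_d\in\Lambda^d$, the definition of $T$ becomes
\begin{equation}\label{e:T}
T(w_k\otimes\dots\otimes w_1)=\sum_{x_1,\dots,x_k\in[k]}(e_{x_k}\wedge\dots\wedge e_{x_1})\otimes\iota_{x_k}w_k\otimes\dots\otimes\iota_{x_1}w_1,
\end{equation}
where the last factor is a scalar.

We define $\lambda_1,\dots,\lambda_N$ to be the eigenvalues of $T$ on $U$. They are algebraic integers, since \eqref{e:T} is an integer matrix in the standard basis. Lemma~\ref{l:trace} now gives \eqref{e:main}.

\section{The difference is not zero}\label{s:two}

We use standard facts about representations of $\GL(W)$ and of the symmetric group \cite{FH91}. By Schur--Weyl duality,
\[
Y=\bigoplus_\mu V_\mu\otimes S^\mu ,
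\]
where $\mu$ runs over the partitions of $t$ into at most $k$ parts. Here $V_\mu$ and $S^\mu$ are the corresponding irreducible modules for $\GL(W)$ and $\Sym(\Omega)$, and $T$ acts on the second factor. One partition is special, namely the staircase $\delta=(k,k-1,\dots,1)$. (In characteristic $2$ it labels the Steinberg module, which is what suggested the argument.)

\begin{lemma}\label{l:one}
The $\delta$-isotypic part of $U$ has dimension $2^{\binom k2}$, and $T$ acts on it as the identity.
\end{lemma}

\begin{proof}
Put $w_d=e_d\wedge\dots\wedge e_1$ and $u=w_k\otimes\dots\otimes w_1$. Each $w_d$ spans the highest weight space of $\Lambda^d$. So $u$ spans the highest weight space of $U$, and its weight is $\delta$. Hence $U$ contains exactly one copy of $V_\delta$, and $u$ generates it. By Weyl's formula,
\[
\dim V_\delta=\prod_{1\le i<j\le k}\frac{2(j-i)}{j-i}=2^{\binom k2}.
\]
A non-zero term in \eqref{e:T} for $Tu$ needs the $x_d$ to be distinct, with $x_d\le d$. This forces $x_d=d$ for every $d$. As $\iota_dw_d=w_{d-1}$, we get $Tu=u$. The lemma follows because $T$ commutes with $\GL(W)$.
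\end{proof}

On $Y$ itself the matrix of $T$ is not even. The point of the next lemma is that each of the remaining modules $S^\mu$ can be found in a different tensor space, built from fewer than $k$ letters.

Take an alphabet of $r$ even letters and $s$ odd letters, and let $Y_{r,s}$ have a basis consisting of the words of length $t$ in this alphabet. The symmetric group acts by permuting the places, with a change of sign whenever two odd letters pass each other. The hook theorem of Berele and Regev \cite{BR87} states that $S^\mu$ is a constituent of $Y_{r,s}$ if and only if $\mu_{r+1}\le s$.

\begin{lemma}\label{l:even}
If $\mu$ is a partition of $t$ other than $\delta$, then every eigenvalue of $\rho\alpha$ on $S^\mu$ is twice an algebraic integer.
\end{lemma}

\begin{proof}
Since $\mu$ and $\delta$ have the same size, some cell $(r+1,s+1)$ of the diagram of $\delta$ is not in the diagram of $\mu$. Then $r+s\le k-1$ and $\mu_{r+1}\le s$. In particular $S^\mu$ is a constituent of $Y_{r,s}$.

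Let $y$ be any word in the basis of $Y_{r,s}$. There are fewer than $k$ letters, so two of the $k$ positions $(a,0)$ hold the same letter in $y$. If $h\in H$ is the transposition of these two positions, then $hy=\pm y$. Hence $(1-h)y$ is either $0$ or $2y$. Grouping $H$ into left cosets of $\{1,h\}$, we may write $\alpha=\alpha'(1-h)$ with $\alpha'$ in the integral group ring. So $\rho\alpha y$ has even coordinates.

This shows that $\rho\alpha/2$ acts on $Y_{r,s}$ as an integer matrix. Its eigenvalues, including those on $S^\mu$, are therefore algebraic integers.
\end{proof}

Lemmas \ref{l:one} and \ref{l:even} prove Theorem~\ref{t:main}(i). Consequently $\sum_i\lambda_i^m-2^{\binom k2}$ is a rational integer that is $2^m$ times an algebraic integer. It is thus divisible by $2^m$, which proves Corollary~\ref{cy:nonzero}.

We next apply this to bases, by the method of Onn \cite{Onn97}. When $m=k$, the conclusion below is Rota's basis conjecture. Versions of that conjecture in which each basis is repeated several times were obtained recently in \cite{Sat26}. Here the bases are arbitrary and the cyclic pattern is prescribed.

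\begin{corol}\label{cy:rota}
Let $m\ge k$ and $m>\binom k2$. For each $j\in\Z_m$, let $B_j$ be a basis of a fixed $k$-dimensional vector space over a field of characteristic zero. Then the bases can be ordered, say $B_j=(b_{j,1},\dots,b_{j,k})$, in such a way that
\[
b_{j-1,1},\ b_{j-2,2},\ \dots,\ b_{j-k,k}
\]
is a basis for every $j\in\Z_m$.
\end{corol}

\begin{proof}
Start with arbitrary orderings, fix coordinates, and consider
\[
F=\sum_{(\pi_j)}\ \prod_{j\in\Z_m}\sgn(\pi_j)\,\det\big(b_{j-1,\pi_{j-1}(1)},\dots,b_{j-k,\pi_{j-k}(k)}\big),
\]
where each $\pi_j$ runs over the permutations of $[k]$. This is multilinear and alternating in the vectors of each $B_j$. Hence $F=c\prod_j\det B_j$ for a constant $c$.

To find $c$, take every $B_j$ to be the standard basis. Then $c$ is a sum over the colourings of the arcs of $G$ by $[k]$ in which, at each vertex, the incoming colours are distinct and so are the outgoing colours. Listed in order of length, these colours form two permutations of $[k]$ at each vertex. A colouring contributes the product of the signs of all $2m$ permutations.

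Expanding $\tr T^m$ in the standard basis of $Y$ gives the same sum. Indeed, the matrix entry of $\alpha$ between two words of length $k$ is the product of their signs if both are permutations of $[k]$, and is zero otherwise. Thus $c=\pm D(k,m)\ne0$. So $F\ne0$, and any non-zero term of $F$ gives the required orderings.
\end{proof}

\section{Square-root cancellation is the truth}\label{s:size}

The upper bound is obtained by averaging a determinant, as Alpoge \cite{Alp17} did for squares.

\begin{lemma}\label{l:hadamard}
$|D(k,m)|\le k^{km/2}$ for all $m\ge k$.
\end{lemma}

\begin{proof}
Choose the $x_a$ independently and uniformly from the unit circle. By \eqref{e:coeff}, $D(k,m)$ is the expected value of $(\det X)^k\prod_a\overline{x}_a$. Every row of $X$ has length $\sqrt k$, so $|\det X|\le k^{m/2}$ by Hadamard's inequality.
\end{proof}

The lower bound rests on the fact that $T$ factors into maps whose singular values are known.

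\begin{lemma}\label{l:det}
$|\lambda_1\cdots\lambda_N|^{1/N}\ge(k/41)^{k/2}$.
\end{lemma}

\begin{proof}
For $d\in[k]$ define
\[
\phi_d:\Lambda^{d-1}\otimes\Lambda^d\to\Lambda^d\otimes\Lambda^{d-1},\qquad
\phi_d(u\otimes w)=\sum_{x\in[k]}(e_x\wedge u)\otimes\iota_xw .
\]
In the standard bases this is a square matrix of order $N_d=\binom k{d-1}\binom kd$. By \eqref{e:T}, we can compute $T$ on $U$ as follows. Adjoin an extra tensor factor $\Lambda^0$. For $d=1,\dots,k$ in turn, apply $\phi_d$ to the extra factor and to the factor that began as $\Lambda^d$. Finally discard the factor that has become $\Lambda^0$. All the intermediate spaces have dimension $N$, so
\begin{equation}\label{e:factor}
|\lambda_1\cdots\lambda_N|^{1/N}=\prod_{d=1}^k|\det\phi_d|^{1/N_d}.
\end{equation}

Fix $d$. The basis vectors of the domain of $\phi_d$ are indexed by pairs $(P,Q)$ of subsets of $[k]$, with $|P|=d-1$ and $|Q|=d$. The map $\phi_d$ moves one element $x\in Q\setminus P$ from $Q$ to $P$. This preserves $P\cap Q$ and the symmetric difference $\Delta$ of $P$ and $Q$, so $\phi_d$ splits into blocks indexed by these two sets. If $h=|P\setminus Q|$, then $|\Delta|=2h+1$.

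The sign attached to moving $x$ is $\varepsilon(x)=(-1)^{|\{y\in\Delta:\,y<x\}|}$, because the elements of $P\cap Q$ below $x$ are counted twice. Multiplying each basis vector $(P,Q)$ of the domain and codomain by $\prod_{x\in P\setminus Q}\varepsilon(x)$ removes all these signs. The block then becomes the inclusion matrix between the $h$-subsets and the $(h+1)$-subsets of $\Delta$. After complementing the larger subsets, it is the adjacency matrix of the Kneser graph on the $h$-subsets of $\Delta$. By \cite[\S9.4]{GR01} its singular values are $i+1$ for $0\le i\le h$, with multiplicities
\[
\binom{2h+1}{h-i}-\binom{2h+1}{h-i-1}.
\]
(For $h=0$ the block is the $1\times1$ identity matrix, in agreement with this formula.)

Choose $(P,Q)$ uniformly at random, and then let $Z$ be a uniformly random singular value of its block. Then $\log|\det\phi_d|=N_d\,\Ex\log Z$. For integers $u$ with $0\le u\le h+1$,
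\[
\Pr(Z>u\mid h)=\prod_{\ell=1}^u\frac{h+1-\ell}{h+1+\ell}\ge1-\sum_{\ell=1}^u\frac{2\ell}{h+1}\ge1-\frac{2u^2}{h+1}.
\]
Hence $\Pr(Z^2\le y\mid h)\le2y/(h+1)$ for all real $y\ge0$. In other words, $Z^2$ stochastically dominates a uniform variable on the interval $[0,(h+1)/2]$. It follows that
\[
\Ex(\log Z^2\mid h)\ge\log\frac{h+1}{2e}.
\]
The variable $h$ is hypergeometric, and Vandermonde's identity gives
\[
\Ex\frac1{h+1}=\frac1{d\binom k{k-d}}\sum_{j\ge0}\binom d{j+1}\binom{k-d+1}{k-d-j}
\le\frac{\binom{k+1}{k-d+1}}{d\binom k{k-d}}=\frac{k+1}{d(k-d+1)}.
\]
By Jensen's inequality, we conclude that
\[
|\det\phi_d|^{2/N_d}\ge\frac{d(k-d+1)}{2e(k+1)}.
\]
Substituting into \eqref{e:factor}, and using $k!\ge((k+1)/e)^k$, we obtain
\[
|\lambda_1\cdots\lambda_N|^{2/N}\ge\frac{k!^2}{(2e(k+1))^k}\ge\Big(\frac{k+1}{2e^3}\Big)^k\ge\Big(\frac k{41}\Big)^k.\qedhere
\]
\end{proof}

We can now finish the proofs of Theorem~\ref{t:main} and Corollary~\ref{cy:size}. By Lemma~\ref{l:det}, no $\lambda_i$ is zero. Let $\mathcal M$ be the set of positive integers $m$ for which every $\lambda_i^m$ has argument in $[-\pi/3,\pi/3]$.

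This set has positive lower density, by Dirichlet's pigeonhole argument. Cut the circle into six equal arcs. For any $M$, at least $M/6^N$ of the integers $m\le M$ agree, for every $i$, on which arc contains the argument of $\lambda_i^m$. Subtracting the least of these integers from the others gives at least $M/6^N-1$ elements of $\mathcal M$ below $M$.

For $m\in\mathcal M$ with $m\ge k$, equation \eqref{e:main} and Lemma~\ref{l:hadamard} give
\[
k^{km/2}\ge|D(k,m)|\ge\sum_i\operatorname{Re}\lambda_i^m\ge\frac12\sum_i|\lambda_i|^m .
\]
Letting $m\to\infty$ in $\mathcal M$ shows that $|\lambda_i|\le k^{k/2}$ for every $i$. This completes the proof of Theorem~\ref{t:main}. By the inequality of arithmetic and geometric means, the right hand side is at least $\frac N2(k/41)^{km/2}$, which is the lower bound in Corollary~\ref{cy:size}.

It remains to estimate $B(k,m)$. Filling the columns independently shows that $B(k,m)\le k!^m$. By the Egorychev--Falikman theorem \cite[Ch.~12]{vLW01}, a $d$-regular bipartite graph with $m$ vertices on each side has at least $d^mm!/m^m\ge(d/e)^m$ perfect matchings. Choosing the rows one at a time therefore gives $B(k,m)\ge(k!/e^k)^m$. Hence $\log B(k,m)=km(\log k+O(1))$. For $m\in\mathcal M$ with $m\ge k$ we have just shown that $\log|D(k,m)|=\frac12km(\log k+O(1))$, and Corollary~\ref{cy:size} follows.

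\section{Concluding comments}

For even $n$, Theorem~\ref{t:main} writes $L_n^{\rm e}-L_n^{\rm o}$, up to sign, as a sum of $e^{O(n^2)}$ non-zero $n$th powers. Their geometric mean has absolute value $n^{n^2/2}e^{O(n^2)}$, which is the order of Alpoge's bound. So any substantial improvement on that bound would have to come from cancellation among the terms of \eqref{e:main}, and so would any counterexample to the Alon--Tarsi conjecture.

Such cancellation does occur for odd orders. When $k=3$ there are nine eigenvalues, of which eight equal $1$. The ninth is a rational integer, and it must be $-2$ because $D(3,3)=0$. Hence
\[
D(3,m)=8+(-2)^m\qquad\text{for all }m\ge3 .
\]
In this case the term that makes $D(k,m)$ non-zero for long rectangles is cancelled exactly at $m=k$, and nowhere else.

The bound $m>\binom k2$ in Corollary~\ref{cy:nonzero} is probably far from the truth. For each $\mu\ne\delta$ we extracted a single factor of $2$ from each eigenvalue, and we made no use of the power of $2$ dividing its multiplicity $\dim V_\mu$. When $\mu$ is close to $\delta$ that multiplicity is highly even. When $\mu$ differs from $\delta$ in many rows we expect the eigenvalues to be highly even instead, but we have not proved this. A suitable estimate of that kind would extend the non-vanishing to all $m\ge Ck$, for an absolute constant $C$. Reaching $m=k$ will need a further idea, since the argument given here does not distinguish between even and odd $k$.

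\end{document}
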